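\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tile}{\mathrm{Tile}}
\newcommand{\edge}[1]{\ \overset{#1}{\longleftrightarrow}\ }

\title{A short proof that the hat is an aperiodic monotile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Smith, Myers, Kaplan and Goodman-Strauss discovered that the ``hat'' polykite tiles the plane, but never periodically. We give a short, self-contained proof that uses no supertiles, no enumeration of patches and no computer. We cut the hat into a ``pinwheel'' and a ``bowtie''. The dual of two superimposed triangular grids is a tiling by these two pieces, and the pieces pair off into hats because a certain graph is a forest. We then use the symmetry of the pieces to show that a contour integral vanishes on any periodic tiling, which would make $\sqrt{3/8}$ a ratio of lengths in the triangular lattice.
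\end{abstract}

\section{Introduction}
\label{sec:intro}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.7cm,0cm)},y={(0.35cm,0.6062cm)}]
\fill[gray!15] (0,0)--(-1,-1)--(0,-2)--(1,-2)--(2,-4)--(4,-5)--(4,-4)--(3,-3)--(4,-2)--(3,0)--(2,0)--(2,-1)--cycle;
\fill[gray!60] (0,0)--(2,-1)--(2,0)--(1,1)--cycle;
\fill[gray!60] (0,0)--(-2,1)--(-2,0)--(-1,-1)--cycle;
\draw[thin] (0,0)--(-1,-1) (0,0)--(1,-2) (0,0)--(2,-1)--(2,0) (1,-2)--(2,-2)--(2,-1) (2,-2)--(3,-3)--(2,-4) (4,-2)--(2,-1);
\draw[very thick] (0,0)--(-2,1)--(-2,0)--(0,-2)--(1,-2)--(2,-4)--(4,-5)--(4,-4)--(3,-3)--(4,-2)--(3,0)--(2,0)--(1,1)--cycle;
\fill (0,0) circle[radius=2pt] node[above=2pt] {$0$};
\fill (2,-2) circle[radius=2pt] node[right=2pt] {$p$};
\node[left] at (0,-2) {$-2\zeta$};
\node[left] at (2,-4) {$2-4\zeta$};
\node[right] at (4,-2) {$4-2\zeta$};
\end{tikzpicture}
\caption{The hat is the union of a bowtie of two kites (dark) and a pinwheel of six kites (light) with centre $p$. Here $\zeta=e^{i\pi/3}$.}
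\label{fig:hat}
\end{figure}

The shape of a tile constrains only the tiles that touch it, yet it can forbid a tiling from repeating at any distance. Berger~\cite{Berger} found the first finite set of tiles that behaves in this way, and Penrose~\cite{Penrose} found a set of two. In 2023 Smith, Myers, Kaplan and Goodman-Strauss~\cite{SMKG} showed that one tile is enough. Their ``hat'' (Figure~\ref{fig:hat}) is so plain that one would like an equally plain explanation, both of why it tiles and of why its tilings have no period.

\subsection{The search for a short proof}

In~\cite{SMKG}, tilings are built by a substitution on four metatiles, whose shapes change from one level to the next. Periods are excluded in two ways. One is a computer-assisted proof that all tilings are hierarchical. The other deforms a periodic tiling into two polyiamond tilings, and follows strips of tiles to show that their period lattices would be similar with an impossible ratio. Kari's lecture notes~\cite{Kari} present this argument with just one of the polyiamonds, the ``chevron''. A separate analysis in~\cite{SMKG} shows that hats must line up with a grid of kites.

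Akiyama and Araki~\cite{AA} gave a computer-free proof for the ``turtle'', a deformation of the hat. They construct tilings by an induction on patches glued along Sturmian strips. They then check by cases that certain markings continue as Ammann bars, and show that the bars have irrational frequency. James Smith~\cite{JS} shortened the latter argument by redrawing the turtle as a hexagon with a rhombus attached, and gave substitution and cut-and-project constructions of its tilings. These proofs reach the hat through the correspondence between hat and turtle tilings. Akiyama, Hamada and Ito~\cite{AHI} developed the Ammann bars into a general theory, in which tile sets arise from matchings between point sets. Socolar~\cite{Socolar} and Baake, G\"ahler and Sadun~\cite{BGS} described the quasiperiodic structure of hat tilings. Recently Labb\'e and Selinger~\cite{LS} obtained these tilings from a partition of a torus into regions with partly fractal boundaries.

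\subsection{Main result}

We give a new proof of the main theorem of~\cite{SMKG}.

\begin{theorem}
\label{thm:main}
The hat admits tilings of the plane, and none of them is invariant under a nonzero translation.
\end{theorem}

Both halves of the proof use the dissection in Figure~\ref{fig:hat}. In Section~\ref{sec:tilings} we write down a tiling by pinwheels and bowties with one formula. To pair the pieces into hats, we need to know that a certain graph is a forest of infinite trees. Section~\ref{sec:forest} proves this by following a path of three edges, and this calculation takes the place of a substitution system. In Section~\ref{sec:periods} we exclude periods by Green's theorem. Alignment with the kite grid is not assumed; it is proved in a few lines in Appendix~\ref{sec:align}. We work with the hat throughout, and use no earlier result about it. Section~\ref{sec:family} extends the theorem to the continuum of tiles in~\cite{SMKG}.

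Several ingredients are borrowed. The closest precursor of our construction is~\cite{JS}: the pinwheel and bowtie are the hexagon and red rhombus of that paper with their edges bent, and its black rhombi correspond to our empty pieces. Dualizing grids of lines is de Bruijn's method~\cite{dB}, which has been applied to pairs of triangular grids in~\cite{Coates}. The descent in Section~\ref{sec:forest} is in the spirit of Rauzy induction. In Section~\ref{sec:periods}, the chevron, the count of kite directions and the final arithmetic contradiction all come from~\cite{SMKG}, and computing with signed areas of lifted tiles is a known technique (see, for example,~\cite{STR}). What we believe to be new is the pairing by a self-similar forest, the vanishing integral that replaces the strips of~\cite{SMKG}, and the short proof of alignment.

\subsection{Terminology}

A \emph{tiling} is a covering of the plane by congruent copies of a tile, reflections allowed, with disjoint interiors. A \emph{period} is a nonzero translation that preserves it. We identify the plane with $\mathbb{C}$ and put $\zeta=e^{i\pi/3}$ and $\omega=\zeta^2$.

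Take the tiling by regular hexagons of side $2$ centred at the points of $\Lambda=2(1+\zeta)\Z[\zeta]$. Joining each centre to the midpoints of the sides gives the \emph{kite grid}. For $h\in\Lambda$ and $d^6=1$, the kite $K(h,d)$ has corners
\[
h,\qquad h+d(1+\bar\zeta),\qquad h+2d,\qquad h+d(1+\zeta),
\]
in anticlockwise order. It has two \emph{long} edges of length $\sqrt3$, two \emph{short} edges of length $1$, and area $\sqrt3$. Its \emph{axis} joins $h$ to $h+2d$. The boundary path from $h$ to $h+2d$ through $h+d(1+\bar\zeta)$ is its \emph{right path}, and the other one is its \emph{left path}.

A \emph{bowtie} is a pair of opposite kites $K(h,d)\cup K(h,-d)$. A \emph{pinwheel} with centre $p$, a vertex of the hexagons, is the union of the three \emph{blades} $K(h,d)\cup K(h,d\bar\zeta)$ with $h+2d=p$. Its mirror image is also called a pinwheel. Bowties have twofold, and pinwheels threefold, rotational symmetry.

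The \emph{hat} is the union of the bowtie $K(0,1)\cup K(0,-1)$ and the pinwheel with centre $2\bar\zeta$. We regard it as a $14$-gon with the following corners, listed anticlockwise with their interior angles and the edge that follows each.
\[
\begin{array}{c|ccccccc}
\text{corner}&0&-2+\zeta&-2&-1-\zeta&-2\zeta&1-2\zeta&2-4\zeta\\
\text{angle}&240^\circ&90^\circ&120^\circ&180^\circ&120^\circ&270^\circ&120^\circ\\
\text{edge}&\text{long}&\text{short}&\text{short}&\text{short}&\text{short}&\text{long}&\text{long}\\ \hline
\text{corner}&4-5\zeta&4-4\zeta&3-3\zeta&4-2\zeta&3&2&1+\zeta\\
\text{angle}&90^\circ&120^\circ&270^\circ&120^\circ&90^\circ&240^\circ&90^\circ\\
\text{edge}&\text{short}&\text{short}&\text{long}&\text{long}&\text{short}&\text{short}&\text{long}
\end{array}
\]

\section{The hat polykite and its tilings}
\label{sec:tilings}

A blade occupies two adjacent kites of a hexagon, and the remaining four kites contain exactly one bowtie. Since the three blades of a pinwheel are alike, we have the following.
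\begin{equation}
\label{eq:hat}
\parbox{0.8\textwidth}{\itshape If a pinwheel and a bowtie do not overlap, and have kites in a common hexagon, then their union is a copy of the hat.}
\end{equation}
We will tile the plane by pinwheels and bowties, and then arrange them in such pairs.

\subsection{Two triangular grids}

Let $\lambda=(3+\sqrt5)/2$, the square of the golden ratio. Thus
\begin{equation}
\label{eq:lambda}
2<\lambda<3,\qquad \lambda(3-\lambda)=1,\qquad \lambda(\lambda-2)=\lambda-1 .
\end{equation}
In an auxiliary plane, give a point $x$ the coordinates $x_j=\operatorname{Re}(\omega^{-j}x)$, with indices modulo $3$. Then $\sum x_j=0$ and $\sum\omega^jx_j=\frac32x$. Fix a point $c$ with no coordinate in $\Q(\sqrt5)$, such as $(\pi,\pi,-2\pi)$. The \emph{fine $j$-lines} are given by $x_j\in\Z$, and the \emph{coarse $j$-lines} by $x_j\in c_j+\lambda\Z$. They form two grids of equilateral triangles, of heights $1$ and $\lambda$. By the choice of $c$, no line of one grid passes through a vertex of the other.

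Together the lines cut the plane into \emph{faces}, separated by \emph{segments}. The vertices of this overlay are of two kinds: \emph{nodes}, which are vertices of the fine or the coarse grid, and \emph{crossings}, where a fine line meets a coarse line. A crossing of a fine $j$-line with a coarse $(j+1)$-line is called a \emph{link}. Nodes will become pinwheels, and links will become bowties.

On each face the integers
\[
m_j=\lfloor x_j\rfloor,\qquad n_j=\lfloor (x_j-c_j)/\lambda\rfloor
\]
are constant. Each of $\sum m_j$ and $\sum n_j$ is $-1$ or $-2$, according to which way the fine or coarse triangle containing the face points. Call the face \emph{even} if the two sums agree, and \emph{odd} otherwise. Stepping across a segment changes the parity.

An even face is the intersection of two triangles that point the same way, so it is itself a triangle. If its sides do not all come from one grid, then its corners are one node, one link and one other crossing. At any crossing, the face on the negative side of both lines has both sums equal to $-2$, since each sum can be increased. So that face and the opposite one are the two even faces there. Each has one node as a corner; for a link, we call these two nodes its \emph{ends}. This defines a graph $G$ whose vertices are the nodes and whose edges are the links.

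\subsection{The dual tiling}

Send each face $f$ to the point
\begin{equation}
\label{eq:Z}
Z(f)=2\sum_j\omega^j(m_j+\zeta n_j).
\end{equation}
Modulo $1+\zeta$ we have $\zeta\equiv-1$ and $\omega\equiv1$, so $Z(f)\in\Lambda$ when $f$ is even. A step from an even face $f$ across a segment changes $Z$ by $2d$, where $d^6=1$. Draw this step as the right path of $K(Z(f),d)$ if the segment is fine, and as the left path if it is coarse. Draw the opposite step as the reverse path. Walking anticlockwise around a vertex $Y$ of the overlay then draws a closed path $\gamma_Y$. There are three possibilities.

\begin{itemize}
\item \emph{$Y$ is a link.} With $d=\omega^j$, the steps in the positive direction across its fine and coarse lines are $2d$ and $2\zeta\omega d=-2d$. Starting on the negative side of both, we cross a fine, a coarse, a fine and a coarse segment, and visit $h$, $h+2d$, $h$, $h-2d$. We leave $h$ by right paths and return by left paths. So $\gamma_Y$ runs anticlockwise around the bowtie $K(h,d)\cup K(h,-d)$.

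\item \emph{$Y$ is any other crossing.} The steps are now $2d$ and $2\zeta\omega^{-1}d=2d\bar\zeta$, and they span a rhombus with centre $h+d(1+\bar\zeta)$. The right path of $K(h,d)$ and the left path of $K(h,d\bar\zeta)$ both turn at this centre. By half-turn symmetry, so do the other two paths. So $\gamma_Y$ retraces itself and encloses nothing.

\item \emph{$Y$ is a node.} The six steps run anticlockwise around a regular hexagon of side $2$. After a rotation and translation of the kite grid, its first three corners are $0$, $-2\zeta$, $2-4\zeta$. For a fine node we use the right paths of $K(0,-\zeta)$ and $K(2-4\zeta,\omega)$, and so pass through
\[
0,\quad -1-\zeta,\quad -2\zeta,\quad 1-2\zeta,\quad 2-4\zeta .
\]
This is one third of the outline of the pinwheel in Figure~\ref{fig:hat}. By threefold symmetry, $\gamma_Y$ runs anticlockwise around that pinwheel. For a coarse node, left paths give the mirror image.
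\end{itemize}

Call the region enclosed by $\gamma_Y$ the \emph{piece} of $Y$. The piece of a node or link has kites in the hexagon centred at $Z(f)$, for every even face $f$ at that node or link.

\begin{lemma}
\label{lem:pieces}
Every kite of the grid lies in exactly one piece.
\end{lemma}

\begin{proof}
Let $q$ be an interior point of a kite. Take a large circle about the origin of the auxiliary plane, passing through no vertex and tangent to no line. Walking around it draws a closed path $\gamma$. As a $1$-chain, $\gamma$ is the sum of the $\gamma_Y$ with $Y$ inside the circle, because opposite steps across a segment cancel. By~\eqref{eq:Z},
\[
Z(f)=3(1+\zeta/\lambda)\,x+O(1)\qquad\text{for }x\in f .
\]
So $\gamma$ follows a large circle at a bounded distance and winds once around $q$, and the pieces of vertices outside the circle miss $q$. The winding number of each $\gamma_Y$ around $q$ is $1$ if its piece contains $q$, and $0$ otherwise. Hence exactly one piece contains $q$.
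\end{proof}

The next section proves the one remaining fact that we need.

\begin{proposition}
\label{prop:forest}
Every connected component of $G$ is an infinite tree.
\end{proposition}

\begin{theorem}
\label{thm:exists}
There is a tiling of the plane by hats.
\end{theorem}

\begin{proof}
Each component of $G$ is infinite and locally finite, so we may choose a ray in it. From each node there is a unique ray that eventually merges with the chosen one; pair the node with the first edge of that ray. This is a bijection between nodes and links, pairing each link with one of its ends. A link and its end are corners of a common even face, so their pieces have kites in a common hexagon. By Lemma~\ref{lem:pieces} and~\eqref{eq:hat}, the pairs are hats and they tile the plane.
\end{proof}

\section{A self-similar forest}
\label{sec:forest}

Each node lies inside a triangle of the other grid. Record its distances $(t_0,t_1,t_2)$ from the three sides, where side $j$ lies on a $j$-line. These sum to $\lambda$ for a fine node and to $1$ for a coarse node. We will see that they determine the whole component of the node in $G$.

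Define a \emph{state} to be a triple of positive reals, none in $\Q(\sqrt5)$, with sum $\lambda$ (a \emph{large} state) or $1$ (a \emph{small} state). Thus every node has a state, and no equality can occur in any of the comparisons below. Make the set of all states into a graph $\mathcal S$ as follows. A large state $t$ with $t_0<1$ is joined by a \emph{$0$-edge} to
\begin{equation}
\label{eq:rule}
\begin{cases}
\text{the large state }(1-t_0,\ \lambda-1-t_1,\ \lambda-t_2)&\text{if }t_1<\lambda-1,\\
\text{the small state }(t_0,\ t_1-\lambda+1,\ t_2)&\text{if }t_1>\lambda-1 .
\end{cases}
\end{equation}
Define $1$-edges and $2$-edges by shifting the indices cyclically. The first rule in~\eqref{eq:rule} is an involution without fixed points, and the second reaches every small state exactly once. So a small state has one $j$-edge for each $j$. A large state has one $j$-edge if $t_j<1$, and none otherwise.

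\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(1.6cm,0cm)},y={(0.8cm,1.3856cm)}]
\fill[gray!40] (1.168,0.55)--(1.168,0)--(1.718,0)--cycle;
\fill[gray!40] (1.168,-0.45)--(1.168,0)--(0.718,0)--cycle;
\draw (1.168,0.55)--(1.168,-0.45)--(2.168,-0.45)--cycle;
\draw (1.168,0.55)--(0.168,0.55)--(1.168,-0.45);
\draw[very thick] (0,0)--(2.618,0)--(0,2.618)--cycle;
\draw[very thick] (0,0)--(0.9,-0.9) (2.618,0)--(2.618,-0.9);
\fill (1.168,0.55) circle[radius=2.2pt] node[above] {$V$};
\fill (1.168,-0.45) circle[radius=2.2pt] node[below] {$W$};
\filldraw[fill=white] (1.168,0) circle[radius=2.2pt];
\node[right] at (1.309,1.309) {$y_1=0$};
\node[left] at (0,1.309) {$y_2=0$};
\end{tikzpicture}
\hspace{1.2cm}
\begin{tikzpicture}[x={(1.6cm,0cm)},y={(0.8cm,1.3856cm)}]
\fill[gray!40] (0.368,0.4)--(0.368,0)--(0.768,0)--cycle;
\fill[gray!40] (0,0)--(0.368,0)--(0.368,-0.368)--cycle;
\draw (0.368,0.4)--(0.368,-0.6)--(1.368,-0.6)--cycle;
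\draw (0.368,0.4)--(-0.632,0.4)--(0.368,-0.6);
\draw[very thick] (0,0)--(2.618,0)--(0,2.618)--cycle;
\draw[very thick] (0,0)--(0.9,-0.9) (2.618,0)--(2.618,-0.9);
\fill (0.368,0.4) circle[radius=2.2pt] node[above] {$V$};
\fill (0,0) circle[radius=2.2pt] node[left=8pt] {$W$};
\filldraw[fill=white] (0.368,0) circle[radius=2.2pt];
\end{tikzpicture}
\caption{A link (white dot) on the coarse line $y_0=0$, with its even faces (shaded) and its ends $V$ and $W$. The end $W$ is fine if $t_1<\lambda-1$ (left) and coarse if $t_1>\lambda-1$ (right).}
\label{fig:link}
\end{figure}

\begin{lemma}
\label{lem:cover}
Sending nodes to their states gives a graph map $G\to\mathcal S$ that is bijective on the edges at each node. Links on coarse $j$-lines go to $j$-edges.
\end{lemma}

\begin{proof}
Let $V$ be a fine node with state $t$. Use as coordinates the signed distances $y_j$ from the sides of its coarse triangle, so that $\sum y_j=\lambda$ and $V=(t_0,t_1,t_2)$. One of the three even faces at $V$ is
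\[
y_0>\max(t_0-1,0),\qquad y_1>t_1,\qquad y_2>t_2,
\]
and the other two arise by cyclic shifts. If $t_0>1$, this face is a whole fine triangle and has no link. If $t_0<1$, its link is the point where $y_0=0$ meets $y_2=t_2$ (Figure~\ref{fig:link}). The opposite face at that link is the intersection of the fine triangle $\{y_0<t_0,\ y_1<t_1+1,\ y_2<t_2\}$ with the coarse triangle $\{y_0<0,\ y_1<\lambda,\ y_2<\lambda\}$. Its node is the fine node $(t_0-1,t_1+1,t_2)$ if $t_1+1<\lambda$, and the coarse node $(0,\lambda,0)$ otherwise. Measuring distances to the sides of these two triangles gives~\eqref{eq:rule}.

At a coarse node, each of the three even faces has a fine side, so the node is an end of one link on each coarse line through it. The other end of such a link is fine, because the two ends are at most two fine side lengths apart and $\lambda>2$. So the case already treated applies to that link.
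\end{proof}

A locally bijective map from a connected graph to a tree is an isomorphism. Proposition~\ref{prop:forest} therefore follows from the next lemma.

\begin{lemma}
\label{lem:descent}
Every connected component of $\mathcal S$ is an infinite tree.
\end{lemma}

\begin{proof}
We show that $\mathcal S$ is a stretched copy of itself with some dead ends attached. The states of degree $3$ are the small states and the large states with all entries below $1$. Since $3-1/\lambda=\lambda$, the formulas
\[
\sigma(t)=t/\lambda\quad(t\text{ large}),\qquad \sigma(r)=(1,1,1)-r/\lambda\quad(r\text{ small})
\]
define a bijection from the set of all states to the set of states of degree $3$.

Let $t$ be large and put $s=\sigma(t)$. By~\eqref{eq:rule} there is a path $s\edge{1}A(s)\edge{0}B(s)\edge{2}C(s)$, where
\begin{align*}
A(s)&=(s_0,\ s_1,\ s_2+\lambda-1),\\
B(s)&=(1-s_0,\ \lambda-1-s_1,\ 1-s_2),\\
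C(s)&=(\lambda-2+s_0,\ 1+s_1,\ s_2).
\end{align*}
Here $A(s)$ has degree $2$, and $B(s)$ has degree $2$ or $3$ according as $s_1<\lambda-2$ or $s_1>\lambda-2$. Using~\eqref{eq:lambda}, we compare this path with the $0$-edge at $t$.

\begin{itemize}
\item If $t_0>1$, then $t$ has no $0$-edge. Here $s_0>3-\lambda$, so $s_1<\lambda-2$ and $C(s)$ has degree~$1$. The path is a dead end.

\item If $t_0<1$ and $t_1<\lambda-1$, the $0$-edge joins $t$ to a large state $t'$. Then
\[
s'=\sigma(t')=(3-\lambda-s_0,\ \lambda-2-s_1,\ 1-s_2),
\]
and so $B(s')=C(s)$. Thus $s,A(s),B(s),B(s'),A(s'),s'$ is a path from $\sigma(t)$ to $\sigma(t')$ whose inner vertices have degree $2$.

\item If $t_1>\lambda-1$, the $0$-edge joins $t$ to a small state $r$. Then $r/\lambda=(s_0,\ s_1-\lambda+2,\ s_2)$, and so $\sigma(r)=B(s)$. Thus $s,A(s),B(s)$ is a path from $\sigma(t)$ to $\sigma(r)$, arriving by the $0$-edge of $\sigma(r)$.
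\end{itemize}

With their cyclic shifts, these paths account for all three edges at every state of degree~$3$. Moreover, every component contains such a state. Indeed, as $\lambda<3$, any other state has one or two entries below $1$. After a cyclic shift, it is either joined to a small state (if $t_1>\lambda-1$), or of the form $B(s)$ (if $t_0,t_2<1<t_1<\lambda-1$), or of the form $C(s)$ (if $t_2<1<t_0,t_1$).

So $\mathcal S$ is obtained from a copy of itself, with vertices $\sigma(t)$, by replacing every edge with a path of length $2$ or $5$ and attaching dead ends. Applying $\sigma^{-1}$, any cycle gives a shorter cycle, and any finite component gives a smaller finite component. Neither can therefore exist.
\end{proof}

\section{Aperiodicity via a contour integral}
\label{sec:periods}

Together with Theorem~\ref{thm:exists}, the following result proves Theorem~\ref{thm:main}.

\begin{theorem}
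\label{thm:noperiod}
No tiling by hats has a period.
\end{theorem}

Suppose that some tiling has a period $u$. By Lemma~\ref{lem:align}, we may assume that its hats are unions of kites of our grid, and that $u\in\Lambda$.

We first obtain a second period by a standard argument. Choose $w\in\Lambda$ not parallel to $u$. For $k\in\Z$, take the hats meeting the line $kw+\R u$ and translate them by $-kw$. The resulting set of hats is invariant under $u$, so there are finitely many possibilities for it, and two values $k<k'$ give the same one. Repeating the strip between these two lines gives a tiling with independent periods $u$ and $v=(k'-k)w$. We use this tiling from now on, and replace $v$ by $-v$ if necessary so that $(u,v)$ is positively oriented. Let $H_1,\dots,H_N$ represent its hats modulo $\Z u+\Z v$.

The six long edges of the hat, in order, are the vectors $1+\zeta$ times $\zeta^2,\zeta^4,\zeta^5,1,\zeta,\zeta^3$. Placed end to end, they close up into the polygon with corners $1+\zeta$ times $0,\zeta^2,\zeta^3,\zeta^4,\zeta^5,1$. This is the \emph{chevron}, which consists of four equilateral triangles and has area $3\sqrt3$. Since the plane is simply connected, there is therefore a continuous function $L$ on the union of the boundaries of the hats with
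\[
dL=dz\ \text{ on long edges},\qquad dL=0\ \text{ on short edges}.
\]
The differences $u'=L(z+u)-L(z)$ and $v'=L(z+v)-L(z)$ do not depend on $z$, and they lie in $\Z[\zeta]$.

\begin{lemma}
\label{lem:vanish}
We have $\sum_k\oint_{\partial H_k}z\,dL=0$.
\end{lemma}

\begin{proof}
For a union $R$ of kites, let $J(R)$ be the integral of $z\,dz$ over the long edges of its anticlockwise boundary. This is additive in $R$, and the sum in question is $\sum J(H_k)$. For a pinwheel or a bowtie, the long edge vectors sum to zero by rotational symmetry, so $J$ is unchanged by translation. A rotation $z\mapsto\omega z$ multiplies $J$ by $\omega^2$. Hence $J$ vanishes on pinwheels, and its values on bowties in the three possible directions sum to zero.

The hats $H_k$ contain one representative of each kite modulo $\Z u+\Z v$, so they contain equally many kites with axes in each of the three directions. The same holds for each pinwheel. So it holds for their $N$ bowties taken together, and the contributions of these bowties cancel.
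\end{proof}

Extend $L$ piecewise affinely over the hats, keeping the increments $u'$ and $v'$. Let $f$ and $g$ be any two of $z,\bar z,L,\bar L$, with increments $f_u,f_v$ and $g_u,g_v$ under the two periods. The form $df\wedge dg$ is periodic, so it has the same integral over $H_1\cup\dots\cup H_N$ as over the parallelogram with sides $u$ and $v$. Green's theorem, applied to both regions, gives
\[
\sum_k\oint_{\partial H_k}f\,dg=f_ug_v-f_vg_u .
\]
Now $\oint\bar z\,dz$ is $2i$ times the enclosed area. The hat has area $8\sqrt3$, and $L$ carries its anticlockwise boundary to that of a chevron, whether or not the hat is reflected. Taking $(f,g)=(\bar z,z)$, $(\bar L,L)$ and $(z,L)$ in turn, we obtain
\[
\bar uv-\bar vu=2i\cdot8\sqrt3\,N,\qquad
\bar u'v'-\bar v'u'=2i\cdot3\sqrt3\,N,\qquad
uv'-vu'=0 .
\]
The last equation says that $u'=\mu u$ and $v'=\mu v$ for some complex number $\mu$. The first two then give $|\mu|^2=3/8$, so that
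\[
8\,|u'|^2=3\,|u|^2 .
\]
But for integers $a$ and $b$, the number $|a+b\zeta|^2=a^2+ab+b^2$ is even only when $a$ and $b$ are both even. So the exponent of $2$ in $|u|^2$ and in $|u'|^2$ is even, and the last equation is impossible. This proves Theorem~\ref{thm:noperiod}. \qed

\medskip
Every symmetry of a hat tiling preserves its kite grid, by Lemma~\ref{lem:align}. As there are no periods, the symmetry group embeds in that of a regular hexagon. In particular it has no element of infinite order, so the hat is strongly aperiodic in the sense of~\cite{SMKG}.

\section{A family of aperiodic monotiles}
\label{sec:family}

For $a,b>0$, let $\Tile(a,b)$ be the simple polygon, introduced in~\cite{SMKG}, that has the angles of the hat, with edges of lengths $a$ and $b$ in place of $1$ and $\sqrt3$. The deformation used there carries Theorem~\ref{thm:main} over to these tiles.

\begin{theorem}
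If $a\ne b$, then $\Tile(a,b)$ admits tilings, and none of them has a period.
\end{theorem}

\begin{proof}
Take a tiling by $\Tile(a,b)$ with $a\neq b$, and let $a',b'>0$. By Lemma~\ref{lem:edges}, its tiles meet along whole edges. Around each tile the edge vectors of each length sum to zero. So there is a map $F$ on the union of the edges that keeps their directions and changes their lengths to $a'$ and $b'$. Extend $F$ over the tiles by copies of one piecewise affine homeomorphism from $\Tile(a,b)$ to $\Tile(a',b')$.

The angles at each vertex are unchanged, so $F$ is a local homeomorphism. Its local inverses are uniformly Lipschitz, so it is a covering of the plane, and hence a homeomorphism. The image is thus a tiling by $\Tile(a',b')$. A period $u$ gives the period $F(z+u)-F(z)$ of the image, which is nonzero since $F$ is injective. Deforming from the hat now gives a tiling, and deforming to the hat excludes periods.
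\end{proof}

\section{Conclusion}

The hat tiles the plane because the graph $\mathcal S$ reproduces itself, which comes down to the identity $\lambda(3-\lambda)=1$. It has no periodic tiling because its two pieces have rotational symmetry and $3/8$ is not a ratio of norms from $\Z[\zeta]$. Neither argument needs a description of all hat tilings, and we have not reproved the further result of~\cite{SMKG} that they are all hierarchical. It would be interesting to know whether other overlays of grids give self-similar forests, and whether these lead to other monotiles.

\appendix
\section{Alignment of tilings}
\label{sec:align}

Call a corner of $\Tile(a,b)$ \emph{square} if its angle is a multiple of $90^\circ$, and \emph{hexagonal} if its angle is a multiple of $120^\circ$. The table in Section~\ref{sec:intro} shows three things: the two types alternate; every $90^\circ$ corner has one edge of each length; and the $180^\circ$ corner has two edges of equal length. The hat is $\Tile(1,\sqrt3)$.

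\begin{lemma}
\label{lem:edges}
In a tiling by $\Tile(a,b)$ with $a\ne b$, no corner lies in the interior of an edge, and corners that meet have the same type.
\end{lemma}

\begin{proof}
The angles around a point sum to $360^\circ$, where an edge passing through the point counts as $180^\circ$. The equation $90k+120l=360$ has no solution in positive integers. So a hexagonal corner meets only hexagonal corners, and is never interior to an edge.

Suppose that a corner $w$ is interior to an edge $e$. On the other side of $e$ there is one $180^\circ$ corner, or two $90^\circ$ corners. Their edges $wp$ and $wq$ along the line of $e$ end at hexagonal corners $p$ and $q$. These two edges have equal length. For a $180^\circ$ corner this was noted above. For two $90^\circ$ corners, the edges perpendicular to $e$ have equal length, since neither can end in the interior of the other, and hence so do $wp$ and $wq$.

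Neither $p$ nor $q$ is interior to $e$, so $e$ lies within $pq$. The hexagonal end of $e$ is not $w$ and is not interior to $wp$ or $wq$, so we may suppose that it is $p$. Then $e$ is longer than $wp$. This shows that \emph{any} edge with a corner in its interior has the greater of the two lengths. But the square end of $e$ cannot be $q$, so it is interior to $wq$, which has the smaller length. This is a contradiction.
\end{proof}

\begin{lemma}
\label{lem:align}
In any tiling by hats, all the hats are unions of kites from one copy of the kite grid, and every symmetry of the tiling preserves this grid.
\end{lemma}

\begin{proof}
Each hat carries a copy of the kite grid, in which its square corners are the midpoints of sides of hexagons. Any one edge, with its square end marked, determines this grid: a long edge joins the centre of a hexagon to the midpoint of a side, and a short edge joins a vertex to the midpoint of a side. By Lemma~\ref{lem:edges}, adjacent hats share a whole edge with the same square end, so they carry the same grid. Any two hats are joined by a chain of adjacent hats. Hence all carry the same grid, which is determined by the tiling.
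\end{proof}

\begin{thebibliography}{SMKG24}

\bibitem[AA23]{AA}
S.~Akiyama and Y.~Araki.
An alternative proof for an aperiodic monotile.
arXiv:2307.12322, 2023.

\bibitem[AHI25]{AHI}
S.~Akiyama, T.~Hamada and K.~Ito.
Sturmian lattices and aperiodic tile sets.
arXiv:2506.19362, 2025.

\bibitem[BGS23]{BGS}
M.~Baake, F.~G\"ahler and L.~Sadun.
Dynamics and topology of the Hat family of tilings.
arXiv:2305.05639, 2023.

\bibitem[Ber66]{Berger}
R.~Berger.
The undecidability of the domino problem.
\emph{Mem. Amer. Math. Soc.} 66, 1966.

\bibitem[dB81]{dB}
N.~G. de Bruijn.
Algebraic theory of Penrose's non-periodic tilings of the plane. I, II.
\emph{Indag. Math.} 43:39--66, 1981.

\bibitem[C$^+$22]{Coates}
S.~Coates et al.
Hexagonal and trigonal quasiperiodic tilings.
arXiv:2201.11848, 2022.

\bibitem[I$^+$24]{STR}
M.~Imp\'eror-Clerc et al.
A higher-dimensional geometrical approach for the classification of 2D square-triangle-rhombus tilings.
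arXiv:2406.13509, 2024.

\bibitem[Kar25]{Kari}
J.~Kari.
Lecture notes and slides on tilings, University of Turku, 2025.
\url{https://users.utu.fi/jkari/wp-content/uploads/sites/1251/2025/12/lecture22.pdf}.

\bibitem[LS26]{LS}
S.~Labb\'e and P.~Selinger.
A construction of the hat tilings by a Markov partition.
arXiv:2604.20964, 2026.

\bibitem[Pen74]{Penrose}
R.~Penrose.
The role of aesthetics in pure and applied mathematical research.
\emph{Bull. Inst. Math. Appl.} 10:266--271, 1974.

\bibitem[Smi24]{JS}
J.~Smith.
Turtles, Hats and Spectres: Aperiodic structures on a Rhombic tiling.
arXiv:2403.01911, 2024.

\bibitem[SMKG24]{SMKG}
D.~Smith, J.~S. Myers, C.~S. Kaplan and C.~Goodman-Strauss.
An aperiodic monotile.
\emph{Combinatorial Theory} 4(1), \#6, 2024. arXiv:2303.10798.

\bibitem[Soc23]{Socolar}
J.~E.~S. Socolar.
Quasicrystalline structure of the Hat monotile tilings.
\emph{Phys. Rev. B} 108:224109, 2023. arXiv:2305.01174.

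\end{thebibliography}

\end{document}
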